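\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ru}{\mathrm{C}_\mathrm{b}^\mathrm{ru}}
\newcommand{\cc}{\mathrm{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\cx}{\mathscr{X}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sU}{\mathscr{U}}

\begin{document}
\title{Relative amenability and amenability at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Amenable action, relative amenability, exactness, Chabauty topology, Furstenberg boundary}

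\begin{abstract}
We prove that a second countable locally compact group is amenable at infinity if and only if all its relatively amenable actions are amenable in Zimmer's sense. This happens exactly when amenability passes to limits of measures with a given Radon--Nikodym cocycle. Two statements proposed by Caprace and Monod are thus false, and the groups whose relatively amenable actions are all amenable are identified.

\smallskip
For subgroups, we prove that a relatively amenable subgroup always has conjugates converging to an amenable one. In particular, a generic point of the Furstenberg boundary has an amenable stabiliser.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a second countable locally compact group. Following Caprace and Monod~\cite{CM}, a closed subgroup of $G$ is \textbf{relatively amenable} if it has a fixed point in each non-empty convex compact $G$-space. The class of groups whose relatively amenable subgroups are all amenable is denoted by~$\cx$. This class contains the discrete groups. It also contains the groups that are \textbf{amenable at infinity}, that is, which act amenably on some compact space; these are the exact groups~\cite{BCL}.

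The same fixed point property makes sense for actions. By an \textbf{action} of $G$ we shall mean a Borel action on a standard probability space $(X,\nu)$ which preserves null sets.

\begin{defn*}[\cite{CM}]
An action of $G$ on $(X,\nu)$ is \textbf{relatively amenable} if there is a measurable, almost everywhere equivariant map from $X$ to each non-empty metrisable convex compact $G$-space.
\end{defn*}

Metrisability is not mentioned in~\cite{CM}. We impose it, as is customary for Zimmer's amenability, so that measurability has only one meaning; Lemma~\ref{lem:equiv} gives an equivalent form without it. Amenable actions are relatively amenable. The introduction of~\cite{CM} ends by proposing two converse statements:

\begin{enumerate}[label=(\arabic*)]
\item For $G\in\cx$, every relatively amenable action is amenable.
\item For any $G$, an action is relatively amenable if and only if its orbit relation is amenable and almost all its stabilisers are relatively amenable.
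\end{enumerate}

Relative amenability was introduced in order to study Chabauty limits of amenable subgroups, and that problem has a counterpart for actions too. Let $Z$ be a compact metrisable $G$-space and $c\colon G\times Z\to(0,\infty)$ a continuous multiplicative cocycle. A probability measure $\nu$ on $Z$ is \textbf{$c$-conformal} if $c$ is its Radon--Nikodym cocycle, that is, if
\begin{equation}\label{eq:conformal}
\int F(tz)\,c(t,z)\,d\nu(z)=\int F\,d\nu \kern15mm (t\in G,\ F\in\cc(Z)).
\end{equation}
These measures form a weak-* compact set. We call $\nu$ amenable, or relatively amenable, if the action on $(Z,\nu)$ is so.

\begin{question*}
Is a limit of amenable $c$-conformal measures amenable?
\end{question*}

Our first theorem shows that all these matters are governed by one property of $G$.

\begin{thm}[Actions]\label{thm:actions}
Let $G$ be a second countable locally compact group. The following are equivalent:
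\begin{enumerate}[label=(\roman*)]
\item $G$ is amenable at infinity.\label{pt:exact}
\item Every relatively amenable action of $G$ is amenable.\label{pt:all}
\item Every essentially free, relatively amenable action of $G$ has an amenable orbit relation.\label{pt:free}
\item For every $Z$ and $c$ as above, the set of amenable $c$-conformal measures is closed.\label{pt:closed}
\item For every $Z$ and $c$ as above, any limit of $c$-conformal measures, each carried by one orbit with compact stabilisers, is amenable.\label{pt:proper}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:false}
Statement~\upshape(1)\itshape\ fails for every countable non-exact group. Statement~\upshape(2)\itshape\ fails for every $G$ that is not amenable at infinity.
\end{cor}

Finitely generated non-exact groups were constructed by Gromov and by Osajda~\cite{Gromov,Osajda}.

The implication \ref{pt:exact}$\Longrightarrow$\ref{pt:all} is easy, and it is known in the language of operator algebras, see~\cite{BEW}. It is also familiar that the Stone--\v{C}ech compactification of a non-exact discrete group is a non-amenable compact space which maps to every compact space acted upon by that group. The content of Theorem~\ref{thm:actions} is that the failure of exactness is always witnessed on a standard probability space, by a limit of proper transitive actions, whether or not $G$ is discrete. The proof combines two existing ideas. One is the duality between property~A and weighted F\o lner conditions~\cite{BNSWW,Elek}. The other is the Radon--Nikodym compactification of~\cite{KV}.

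\medskip
We now turn to subgroups. Here we fall short of a complete answer: we do not decide whether all groups belong to~$\cx$. We prove that amenability can always be recovered after conjugating and passing to the limit. Let $\sS(G)$ be the Chabauty space of closed subgroups of $G$.

\begin{thm}[Subgroups]\label{thm:subgroups}
Let $H$ be a relatively amenable closed subgroup of a second countable locally compact group $G$. There are a sequence $\{w_n\}$ in $G$ and an amenable closed subgroup $P<G$ such that every accumulation point of $\{w_nHw_n\inv\}$ in $\sS(G)$ is contained in $P$.
\end{thm}

This is informative when the conjugates of $H$ cannot degenerate. Recall that a \textbf{uniformly recurrent subgroup} is a minimal non-empty closed conjugation-invariant subset of $\sS(G)$. A closed subgroup is \textbf{confined} if the trivial group is not in the closure of its conjugacy class.

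\begin{cor}\label{cor:urs}
Let $G$ be a second countable locally compact group.
\begin{enumerate}[label=(\roman*)]
\item If a uniformly recurrent subgroup has a relatively amenable member, then its amenable members form a dense $G_\delta$ in it.\label{pt:urs}
\item The points with amenable stabiliser form a dense $G_\delta$ in the Furstenberg boundary of $G$.\label{pt:furst}
\item $G$ acts freely on its Furstenberg boundary if and only if it has no confined amenable subgroup.\label{pt:confined}
\item A relatively amenable subgroup with cocompact normaliser is amenable.\label{pt:normaliser}
\end{enumerate}
\end{cor}

The statements~\ref{pt:furst} and~\ref{pt:confined} are known with relative amenability in place of amenability, see~\cite{CLMB,LBT}. The analogue of~\ref{pt:urs} for invariant random subgroups is due to Bader, Duchesne and L\'ecureux~\cite{BDL}. The group $P$ in Theorem~\ref{thm:subgroups} is the stabiliser of a boundary point of a random walk whose steps are more and more invariant. This device goes back to Kaimanovich--Vershik and Rosenblatt~\cite{KV,Rosenblatt}. Alpeev~\cite{Alpeev} used it to obtain non-trivial stabilisers in Poisson boundaries of discrete groups. What we observe is that it only requires the weak invariance provided by relative amenability, whilst the stabilisers that it produces are amenable.

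\subsection*{Structure of the paper}
Section~\ref{sec:notation} lists the facts on amenable actions that we quote. Section~\ref{sec:char} reformulates relative amenability and shows that it passes to limits. Theorems~\ref{thm:actions} and~\ref{thm:subgroups} are proved in Sections~\ref{sec:limits} and~\ref{sec:conj} respectively, and the corollaries in Section~\ref{sec:cors}. Section~\ref{sec:further} contains some complements.

\section{Notation}\label{sec:notation}
We fix a left Haar measure on $G$ and write $\Delta$ for the modular function. The set of probability densities $P(G)\se L^1(G)$ carries the norm topology and the left translation action. As in~\cite{CM}, $\ru(G)$ is the algebra of bounded functions on which left translation is norm-continuous. Its spectrum $\beta_uG$ is a compact $G$-space in which $G$ is dense.

Given a $G$-space $Z$, a map $\eta\colon Z\to P(G)$ and a compact set $S\se G$, we put
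$$D_S\eta(z)=\sup_{s\in S}\big\|\eta(sz)-s\eta(z)\big\|_1.$$
This quantity is convex in $\eta$, and it is continuous in $z$ if $\eta$ is. A compact $G$-space is \textbf{amenable} if, for every $S$, there are continuous maps $\eta$ making $\sup_z D_S\eta(z)$ arbitrarily small~\cite[Prop.~2.2]{AD}. Countably many such maps suffice. Hence a group that is amenable at infinity has an amenable compact space which is metrisable.

\medskip
We shall use the following facts about Zimmer's amenability, see~\cite[Ch.~3--4]{ADR} and~\cite{AEG}.

\begin{enumerate}[label=(\Alph*)]
\item An action on $(X,\nu)$ is amenable if and only if, for every compact $Q\se G$, there are Borel maps $\eta\colon X\to P(G)$ for which
$$I_Q(\eta)=\int_Q\int_X\big\|\eta(tx)-t\eta(x)\big\|_1\,d\nu(x)\,dt$$
is arbitrarily small.\label{fact:reiter}
\item It is amenable if and only if there is a conditional expectation $L^\infty(G\times X)\to L^\infty(X)$ that is equivariant for the diagonal action.\label{fact:exp}
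\item An essentially free action is amenable if and only if its orbit relation is amenable. The action on $G/L$ is amenable if and only if the closed subgroup $L$ is amenable.\label{fact:free}
\item Almost every stabiliser of an amenable action is an amenable closed subgroup~\cite[Cor.~5.3.33]{ADR}.\label{fact:stab}
\end{enumerate}

The reference given for~\ref{fact:stab} is not affected by the gap in~\cite{AEG} which is discussed in~\cite[\S7.1]{CM}.

\section{Characterising relatively amenable actions}\label{sec:char}

\begin{lem}\label{lem:equiv}
An action on $(X,\nu)$ is relatively amenable if and only if there is a unital positive $G$-equivariant linear map $\alpha\colon\ru(G)\to L^\infty(X,\nu)$.
\end{lem}

\begin{proof}
Suppose that $\alpha$ exists. Let $K$ be a metrisable convex compact $G$-space and $k\in K$. For $F\in\cc(K)$, the function $g\mapsto F(gk)$ lies in $\ru(G)$. Composing with $\alpha$, we get a unital positive equivariant map $\cc(K)\to L^\infty(X)$. Since $\cc(K)$ is separable, this map is given by an equivariant measurable map from $X$ to the probability measures on $K$. It remains to take barycentres.

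Conversely, let $E\se\ru(G)$ be a separable closed invariant unital subalgebra. Its state space is a metrisable convex compact $G$-space. An equivariant map from $X$ to this space defines a unital positive equivariant map $\alpha_E\colon E\to L^\infty(X)$. The algebras $E$ form a directed family with union $\ru(G)$. We take for $\alpha$ a pointwise weak-* accumulation point of the maps $\alpha_E$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $Z$ be a compact metrisable $G$-space with a continuous cocycle $c$. The set of relatively amenable $c$-conformal measures is weak-* closed.
\end{lem}

\begin{proof}
Let $\nu_n\to\nu$ and let $\alpha_n\colon\ru(G)\to L^\infty(Z,\nu_n)$ be as in Lemma~\ref{lem:equiv}. Fix a free ultrafilter and define, by a limit along it,
$$B(u,F)=\lim_n\int\alpha_n(u)\,F\,d\nu_n\kern15mm(u\in\ru(G),\ F\in\cc(Z)).$$
Then $|B(u,F)|\leq\|u\|_\infty\int|F|\,d\nu$. Thus $B(u,F)=\int\alpha(u)F\,d\nu$ for a unique $\alpha(u)$ in $L^\infty(Z,\nu)$, and the map $\alpha$ is linear, unital and positive. For $t\in G$, the equivariance of $\alpha_n$ and the conformality of $\nu_n$ give
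$$B\big(u(t\,\cdot),\,F(t\,\cdot)\,c(t,\cdot)\big)=B(u,F).$$
The left hand side makes sense because $c(t,\cdot)$ is continuous. Since $\nu$ is $c$-conformal as well, this identity says that $\alpha$ is equivariant.
\end{proof}

\section{Limits of proper actions}\label{sec:limits}
The main step towards Theorem~\ref{thm:actions} is the construction of a non-amenable limit. It takes place in a space which depends on $G$ only.

\medskip
By a theorem of Haagerup and Przybyszewska~\cite{HP}, the topology of $G$ is given by a proper left-invariant metric whose balls grow at most exponentially in volume. After rescaling, we obtain a continuous, symmetric, subadditive function $\ell\geq 0$ on $G$ such that $\ell(e)=0$ and $e^{-\ell}$ is integrable. Let $\psi\in P(G)$ be proportional to $e^{-\ell}$. We define the space of \textbf{profiles}
$$\sP=\Big\{p\colon G\to(0,\infty)\ :\ p(e)=1\ \text{ and }\ p(sg)\leq e^{\ell(s)}p(g)\ \text{ for all }s,g\in G\Big\}.$$
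By the Arzel\`a--Ascoli theorem, $\sP$ is compact and metrisable for locally uniform convergence. The formulae
$$(tp)(g)=\frac{p(gt)}{p(t)},\kern15mm c(t,p)=p(t)$$
define a continuous $G$-action and a continuous cocycle on $\sP$.

Let $m$ be a finitely supported probability measure on $G$. The measure $\psi*m$ has the density
$$f(g)=\sum_h m(h)\,\Delta(h)\inv\,\psi(gh\inv),$$
which satisfies $f(sg)\leq e^{\ell(s)}f(g)$. Therefore we have a continuous equivariant map
$$\pi_m\colon G\longrightarrow\sP,\kern15mm\pi_m(g)=\frac{f(\,\cdot\,g)}{f(g)}.$$
We denote by $\kappa_m$ the image of $m$ under $\pi_m$ and by $\nu_m$ the image of $\psi*m$. By equivariance, $\nu_m=\psi*\kappa_m$.

\begin{lem}\label{lem:proper}
The measure $\nu_m$ is $c$-conformal and is carried by one orbit with compact stabilisers.
\end{lem}

\begin{proof}
We have $c(t,\pi_m(g))=f(tg)/f(g)$. The left hand side of~\eqref{eq:conformal} is therefore
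$$\int_G F(\pi_m(tg))\,f(tg)\,dg,$$
which equals $\int F\,d\nu_m$ by left invariance. The measure $\nu_m$ is carried by the orbit of $\pi_m(e)$. If $t$ fixes this point, then $f(\,\cdot\,t)$ is proportional to $f$. Hence right translation by $t$ preserves the probability measure $\psi*m$. The stabiliser of a probability measure on $G$ is compact: if $C$ is a compact set of measure greater than~$1/2$, then $Ct$ meets $C$ and so $t\in C\inv C$.
\end{proof}

\begin{prop}\label{prop:limit}
If $G$ is not amenable at infinity, then there is a sequence $\{m_n\}$ such that $\nu_{m_n}$ converges to a non-amenable measure on $\sP$.
\end{prop}

\begin{proof}
The compact $G$-space $\beta_uG$ is not amenable. Thus there are a compact set $S\se G$ and $\eps>0$ such that
\begin{equation}\label{eq:gap}
\sup_{g\in G}D_S\xi(g)\geq2\eps
\end{equation}
for every map $\xi\colon G\to P(G)$ which extends continuously to $\beta_uG$.

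\medskip
We first choose the measures $m_n$. Let $\{\eta_i\}$ be a sequence that is uniformly dense in the space of continuous maps $\sP\to P(G)$. Let $C_n\se P(G)$ be the closed convex hull of the ranges of $\eta_1,\dots,\eta_n$; it is norm-compact. Put
$$\omega_n(s)=\max_{i\leq n}\ \sup_{p\in\sP}\big\|\eta_i(sp)-\eta_i(p)\big\|_1,$$
which tends to zero as $s\to e$. Let $\sE_n$ be the set of all maps $\xi\colon G\to C_n$ such that
$$\|\xi(sg)-\xi(g)\|_1\leq\omega_n(s)\kern15mm(s,g\in G).$$
This set is convex, and it is compact for locally uniform convergence. The purpose of this definition is that $\sE_n$ contains $\eta_i\circ\pi_m$ for all $i\leq n$ and for \emph{every} $m$.

If $\xi\in\sE_n$ and $F\in L^\infty(G)$, then $g\mapsto\langle F,\xi(g)\rangle$ belongs to $\ru(G)$. Since the weak and norm topologies agree on $C_n$, the map $\xi$ extends continuously to $\beta_uG$. Therefore~\eqref{eq:gap} holds on $\sE_n$.

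The quantity $\int D_S\xi\,dm$ is convex and continuous in $\xi\in\sE_n$, and it is affine in the finitely supported probability measure $m$. The minimax theorem~\cite{Fan} gives
$$\sup_m\ \min_{\xi\in\sE_n}\int D_S\xi\,dm\ =\ \min_{\xi\in\sE_n}\ \sup_m\int D_S\xi\,dm\ \geq\ 2\eps.$$
We can thus choose $m_n$ with $\int D_S\xi\,dm_n\geq\eps$ for all $\xi\in\sE_n$. Taking $\xi=\eta_i\circ\pi_{m_n}$ and using the equivariance of $\pi_{m_n}$, we find
$$\int_\sP D_S\eta_i\,d\kappa_{m_n}\geq\eps\kern15mm(i\leq n).$$
Pass to a subsequence along which $\kappa_{m_n}$ converges to some probability measure $\kappa$. Then $\nu_{m_n}$ converges to $\nu=\psi*\kappa$, which is $c$-conformal. By density of the maps $\eta_i$,
\begin{equation}\label{eq:kappa}
\int_\sP D_S\eta\,d\kappa\geq\eps\kern10mm\text{for every continuous }\eta\colon\sP\to P(G).
\end{equation}

\medskip
It remains to deduce that $\nu$ is not amenable. The measure $\kappa$ may be singular to $\nu$, and $D_S$ involves a supremum rather than an integral; a smoothing argument removes both difficulties. Let $U$ be a compact identity neighbourhood, of Haar measure $|U|$, and put $Q=USU\inv$. Given a continuous map $\eta\colon\sP\to P(G)$, we define another one by
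$$\widetilde\eta(p)=\frac1{|U|}\int_U u\inv\eta(up)\,du.$$
For $s\in S$ and $p\in\sP$ we have
$$\big\|\widetilde\eta(sp)-s\widetilde\eta(p)\big\|_1\leq\frac1{|U|^2}\int_U\int_U\big\|\eta(usp)-usv\inv\eta(vp)\big\|_1\,du\,dv.$$
In the inner integral, substitute $t=usv\inv$, which lies in $Q$. The modular function is bounded above and below on $SU\inv$. We thus obtain a bound which no longer involves $s$:
$$D_S\widetilde\eta(p)\leq M\int_U\int_Q\big\|\eta(tvp)-t\eta(vp)\big\|_1\,dt\,dv.$$
Here $M$ depends on $S$ and $U$ only. Now integrate against $\kappa$. Since $\nu=\psi*\kappa$ and since $\psi$ is bounded below on $U$, there is a constant $M'$, independent of $\eta$, such that
$$\int D_S\widetilde\eta\,d\kappa\leq M'\,I_Q(\eta),$$
where $I_Q$ is computed for $\nu$. By~\eqref{eq:kappa}, we have $I_Q(\eta)\geq\eps/M'$ for every continuous $\eta$.

Any Borel map $\sP\to P(G)$ is a limit of continuous ones for the distance $\int\|\eta-\eta'\|_1\,d\nu$: approximate it by a map with finite range, and then approximate the corresponding Borel partition by a continuous partition of unity. Moreover $I_Q$ is continuous for this distance, because the Radon--Nikodym cocycle $c$ is bounded above and below on $Q\times\sP$. Thus $I_Q(\eta)\geq\eps/M'$ for every Borel map $\eta$, and $\nu$ is not amenable by~\ref{fact:reiter}.
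\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
\ref{pt:exact}$\Longrightarrow$\ref{pt:all}. Let $Z$ be an amenable compact metrisable $G$-space and let $X$ be a relatively amenable action. There is an equivariant map $x\mapsto\lambda_x$ from $X$ to the probability measures on $Z$. Given a continuous map $\eta\colon Z\to P(G)$, put $\eta'(x)=\int\eta\,d\lambda_x$. For $t\in Q$ and almost every $x$,
$$\big\|\eta'(tx)-t\eta'(x)\big\|_1\leq\sup_{z}D_Q\eta(z).$$
Hence $X$ is amenable by~\ref{fact:reiter}.

\smallskip
The implication \ref{pt:all}$\Longrightarrow$\ref{pt:free} follows from~\ref{fact:free}. Since amenable actions are relatively amenable, \ref{pt:all}$\Longrightarrow$\ref{pt:closed} follows from Lemma~\ref{lem:closed}. Transitive actions with compact stabilisers are amenable, whence \ref{pt:closed}$\Longrightarrow$\ref{pt:proper}. Lemma~\ref{lem:proper} and Proposition~\ref{prop:limit} give \ref{pt:proper}$\Longrightarrow$\ref{pt:exact}.

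\smallskip
\ref{pt:free}$\Longrightarrow$\ref{pt:all}. Let $X$ be a relatively amenable action. Choose an essentially free action $Y$ which preserves its probability measure~\cite[Prop.~1.2]{AEG}. The diagonal action on $X\times Y$ is essentially free, and it is relatively amenable since it maps onto $X$. It is therefore amenable by~\ref{pt:free} and~\ref{fact:free}. Integrating a map $\eta\colon X\times Y\to P(G)$ over $Y$ does not increase $I_Q$, because the measure on $Y$ is invariant. Hence $X$ is amenable by~\ref{fact:reiter}.
\end{proof}

\section{Conjugates of a relatively amenable subgroup}\label{sec:conj}
We begin with a uniform version of the Reiter condition discussed in~\cite[\S7.2]{CM}.

\begin{lem}\label{lem:reiter}
Let $H<G$ be relatively amenable. For all compact sets $R\se H$ and $\Theta\se L^1(G)$ and all $\eps>0$, there is $\fhi\in P(G)$ such that
$$\big\|\theta*(h\fhi-\fhi)\big\|_1<\eps\kern15mm(\theta\in\Theta,\ h\in R).$$
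\end{lem}

\begin{proof}
There is an $H$-invariant mean on $\ru(G)$, and it is a weak-* limit of a net $\{\fhi_j\}$ in $P(G)$. For $\theta\in L^1(G)$ and $F\in L^\infty(G)$, the function $g\mapsto\int\theta(s)F(sg)\,ds$ lies in $\ru(G)$. Hence $\theta*(h\fhi_j-\fhi_j)$ tends weakly to zero for each $h\in H$. By Mazur's theorem, convex combinations of the $\fhi_j$ satisfy the required inequality for any finite set of pairs $(\theta,h)$. This suffices, because $\theta*(h\fhi-\fhi)=(\theta*\delta_h-\theta)*\fhi$ and the elements $\theta*\delta_h-\theta$ form a norm-compact set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Fix a dense sequence $\{\theta_i\}$ in $L^1(G)$ and an increasing sequence of compact sets $S_n$ whose interiors cover $G$. We define a random sequence by $w_{n+1}=w_ng_{n+1}$. Here $w_0$ has an everywhere positive density, $g_n$ has a density $\fhi_n$, and $w_0,g_1,g_2,\dots$ are independent.

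The densities are chosen inductively. Once the law of $w_n$ is known, take a compact set $K_n$ which contains $w_n$ with probability at least $1-2^{-n}$. Lemma~\ref{lem:reiter} provides $\fhi_{n+1}$ such that
$$\big\|\theta_i*\delta_w*(h\fhi_{n+1}-\fhi_{n+1})\big\|_1<2^{-n}$$
for all $i\leq n$, $w\in K_n$ and $h\in H\cap K_n\inv S_nK_n$. In particular,
\begin{equation}\label{eq:step}
\big\|\theta_i*(\delta_{lw}-\delta_w)*\fhi_{n+1}\big\|_1<2^{-n}\kern10mm(i\leq n,\ w\in K_n,\ l\in S_n\cap wHw\inv).
\end{equation}

The group $G$ acts on the space of paths $\mathbf w=\{w_n\}$ by left multiplication, preserving null sets. Let $B$ be a standard point realisation of the tail $\sigma$-algebra and let $b(\mathbf w)\in B$ be the boundary point of $\mathbf w$. The action on $B$ is amenable~\cite{CW}; we recall the reason. For $F\in L^\infty(G\times B)$, put
$$E_nF(\mathbf w)=\int_G F\big(w_nu,b(\mathbf w)\big)\,\fhi_1(u)\,du.$$
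The map $E_n$ is unital, positive, equivariant and $L^\infty(B)$-linear, and $E_nF$ depends only on $w_n,w_{n+1},\dots$ Any pointwise weak-* accumulation point of $\{E_n\}$ is therefore a conditional expectation as in~\ref{fact:exp}. By~\ref{fact:stab}, the stabiliser of $b(\mathbf w)$ is almost surely amenable. We shall show that this stabiliser can be taken as $P$.

\medskip
Choose a countable family of Borel functions $F\colon B\to[0,1]$ which separates points. For such an $F$, let $F_n\in L^\infty(G)$ be the conditional expectation of $F(b(\mathbf w))$ given $w_n$. Then $F_n(g)=\int F_{n+1}(gu)\fhi_{n+1}(u)\,du$ for almost every $g$, and $F_n(w_n)$ converges almost surely to $F(b(\mathbf w))$ by the martingale convergence theorem.

By Fubini's theorem and the Borel--Cantelli lemma, we can fix a path $\mathbf w$, with boundary point $b$, having the following three properties. The stabiliser $P$ of $b$ is amenable. We have $w_n\in K_n$ for all large $n$. For each $F$ in our family, $F_n(sw_n)\to F(sb)$ for almost every $s\in G$.

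The third property implies that the bounded sequence $F_n(\,\cdot\,w_n)$ converges weak-* to $F(\,\cdot\,b)$ in $L^\infty(G)$. This convergence is uniform on norm-compact subsets of $L^1(G)$. Consequently, for each $i$,
\begin{equation}\label{eq:martingale}
\int\theta_i(s)\,F_n(slw_n)\,ds\ \longrightarrow\ \int\theta_i(s)\,F(slb)\,ds
\end{equation}
uniformly for $l$ in compact subsets of $G$. The left hand side of~\eqref{eq:martingale} is equal to
$$\big\langle F_{n+1},\ \theta_i*\delta_{lw_n}*\fhi_{n+1}\big\rangle,$$
and the right hand side is continuous in $l$.

Now let $l$ belong to an accumulation point of $\{w_nHw_n\inv\}$. Along a subsequence, $l$ is a limit of elements $l_n\in w_nHw_n\inv$, and $l_n\in S_n$ for large $n$. We apply~\eqref{eq:martingale} to $l_n$ and to $e$ and compare the results using~\eqref{eq:step}. This gives
$$\int\theta_i(s)\,F(slb)\,ds=\int\theta_i(s)\,F(sb)\,ds$$
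for every $i$. Hence $F(slb)=F(sb)$ for almost every $s$. Since the family of functions $F$ is countable and separates points, there is some $s$ with $slb=sb$. Thus $l\in P$.
\end{proof}

\section{Proof of corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
Discrete groups belong to $\cx$ by~\cite[Thm.~2]{CM}. The first assertion thus follows from \ref{pt:all}$\Longrightarrow$\ref{pt:exact} in Theorem~\ref{thm:actions}. The second follows from \ref{pt:free}$\Longrightarrow$\ref{pt:exact}.
\end{proof}

For a compact set $S\se G$ and $\eps>0$, let $\sU(S,\eps)$ be the set of closed subgroups $L$ for which there is $\fhi\in P(G)$ with $\|l\fhi-\fhi\|_1<\eps$ for all $l\in L\cap S$.

\begin{lem}\label{lem:Gdelta}
The sets $\sU(S,\eps)$ are open, and the amenable subgroups form a $G_\delta$ in $\sS(G)$.
\end{lem}

\begin{proof}
For a given $\fhi$, the condition says that $L$ misses the compact set $\{s\in S:\|s\fhi-\fhi\|_1\geq\eps\}$, which is an open condition. An amenable subgroup $L$ lies in all the sets $\sU(S,\eps)$: convolve a Reiter density of $L$ with any element of $P(G)$. Conversely, suppose that $L$ lies in $\sU(S_n,1/n)$ for all $n$, where $\{S_n\}$ is an increasing exhaustion of $G$ by compact sets. Then there is an $L$-invariant mean on $L^\infty(G)$, and hence $L$ is amenable by~\cite[Thm.~6]{CM}.
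\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:urs}]
\ref{pt:urs}. Since $\sS(G)$ is compact, Theorem~\ref{thm:subgroups} provides an amenable member. Its conjugates are dense by minimality, and Lemma~\ref{lem:Gdelta} applies.

\smallskip
\ref{pt:furst}. The Furstenberg boundary maps equivariantly to every non-empty convex compact $G$-space, so its stabilisers $G_z$ are relatively amenable. By a theorem of Le Boudec and Tsankov~\cite{LBT}, the map $z\mapsto G_z$ is continuous on this boundary. Its image is therefore a uniformly recurrent subgroup. By~\ref{pt:urs}, the points with amenable stabiliser form a non-empty invariant $G_\delta$, which is dense by minimality.

\smallskip
\ref{pt:confined}. If the action is not free, then the uniformly recurrent subgroup above does not contain the trivial group. Its amenable members are thus confined. Conversely, a confined amenable subgroup $L$ fixes a probability measure on the boundary. By strong proximality, some limit of conjugates of $L$ fixes a point, and this limit is non-trivial.

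\smallskip
\ref{pt:normaliser}. The conjugacy class of such a subgroup is compact. The amenable accumulation points provided by Theorem~\ref{thm:subgroups} are therefore conjugates of it.
\end{proof}

\section{Further observations}\label{sec:further}
\subsection{Stabilisers of relatively amenable actions}
The part of statement~(2) that we have disproved concerns the orbit relation. The corresponding assertion about stabilisers is correct.

\begin{prop}
Almost every stabiliser of a relatively amenable action is a relatively amenable subgroup.
\end{prop}

\begin{proof}
For a non-empty metrisable convex compact $G$-space $K$, the closed subgroups with no fixed point in $K$ form an open set $\sU_K\se\sS(G)$. A subgroup which lies in no $\sU_K$ fixes a state on each separable invariant unital subalgebra of $\ru(G)$. By compactness it fixes a mean on $\ru(G)$, and so it is relatively amenable by~\cite[Thm.~5]{CM}. Since $\sS(G)$ is second countable, countably many sets $\sU_K$ thus cover all subgroups that are not relatively amenable. For each of these spaces $K$, the equivariant map $X\to K$ can be taken strictly equivariant on an invariant conull set~\cite[Prop.~B.5]{Zimmer}. The stabiliser of any point of that set has a fixed point in $K$.
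\end{proof}

\subsection{A uniform version of Theorem~\ref{thm:subgroups}}
The relatively amenable subgroups form a compact subset of $\sS(G)$ by~\cite[Lemma~18]{CM}. Theorem~\ref{thm:subgroups} shows that it is covered by the conjugates of the open set $\sU(S,\eps)$. Hence, for all $S$ and $\eps$, there is a \emph{finite} set $T\se G$ such that every relatively amenable subgroup $H$ satisfies $tHt\inv\in\sU(S,\eps)$ for some $t\in T$.

\subsection{What the two theorems leave aside}
If $G$ is discrete and non-exact, every relatively amenable transitive action is amenable. The measure of Proposition~\ref{prop:limit} then owes its non-amenability to the way in which it is spread over uncountably many orbits. Its construction therefore does not produce a group outside~$\cx$. Theorem~\ref{thm:subgroups}, for its part, gives no information when the conjugates of $H$ converge to the trivial group. Neither theorem decides whether a given relatively amenable subgroup is amenable.

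\end{document}
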